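\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode,breaklinks=true,colorlinks=true]{hyperref}
\usepackage[top=1in, bottom=1in, left=1.2in, right=1.2in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\e}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\uloc}{\mathrm{uloc}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Sharp bounds for local energy solutions]
{Sharp pointwise bounds in the regular region of local energy solutions of the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
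\maketitle

\begin{abstract}
We consider local energy solutions of the three dimensional Navier-Stokes equations whose data satisfy $\int_{B_r}|v_0|^2\le Nr^\al$ for $r\le1$, where $\al>1$. Kang, Miura and Tsai proved that they are regular for a short time above a surface $t=cN^2|x|^{2\al}$. For every $\al>1$ we find the optimal bounds for the velocity and the vorticity throughout this region. In particular the rate $t^{(\al-3)/4}$ for the velocity, known for $\al<4$, holds if and only if $\al\le7$, while the corresponding rate for the vorticity holds for all $\al$. We also show that $c$ can be any number larger than the best constant in Leray's eventual regularity theorem, and that it cannot be smaller than this constant when $\al\le3$.
\end{abstract}

\section{Introduction}
\subsection{Regular sets and pointwise bounds}

This paper deals with the behavior near the initial time of weak solutions of
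\begin{equation}\label{NS}\tag{\textsc{ns}}
\partial_tv-\Delta v+v\cdot\nabla v+\nabla p=0,\quad \dv v=0,\quad v|_{t=0}=v_0
\end{equation}
in $\R^3$. Leray \cite{Leray} constructed global weak solutions for data in $L^2$. Lemari\'e-Rieusset \cite{LR} extended the theory to the uniformly local space $L^2_\uloc$, and we work with the resulting class of local energy solutions (Definition \ref{def}).

Although the pressure is non-local, a local condition on $v_0$ can force local regularity for a short time. Jia and \v Sver\'ak \cite{JS} proved this for data locally in $L^q$ with $q>3$. The critical case was settled in \cite{BP,KMT20}; see \cite{ABP,Kwon,BaPo} for the half space, for distributional pressures and for external forces. Short time expansions for data that are subcritical in a ball are given in \cite{BPh,BH}.

A condition at a single point already has such an effect. This goes back to Theorem D of Caffarelli, Kohn and Nirenberg \cite{CKN}, which was refined in \cite{KMT21}. The work closest to ours is that of Kang, Miura and Tsai \cite{KMT}. Put
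\[
N_{(\al)}(v_0):=\sup_{0<r\le1}\frac1{r^\al}\int_{B_r}|v_0|^2dx .
\]
By \cite[Theorem 1.1]{KMT}, if $N=N_{(\al)}(v_0)<\infty$ for some $\al>1$, then for a short time
\begin{equation}\label{old1}
|v(x,t)|\le Ct^{-\frac12}\qquad\text{where }\ t\ge c(\al)N^2|x|^{2\al},\ \ |x|<\tfrac12 .
\end{equation}
If moreover $\al<4$, then for a short time, and with constants depending on the data,
\begin{equation}\label{old2}
|v(x,t)|\le C't^{\frac{\al-3}4}\qquad\text{where }\ t\ge c'|x|^2,\ \ |x|<\tfrac12 .
\end{equation}
This raises three questions. How large can $v$ be between the two surfaces? What replaces \eqref{old2} when $\al\ge4$? How small can $c(\al)$ be?

The last question is tied to Leray's theorem on eventual regularity. We say that a local energy solution $u$ on $(0,T)$ has \emph{finite energy} if $u\in L^\infty(0,T;L^2(\R^3))$ and $\nabla u\in L^2(\R^3\times(0,T))$. Define \emph{Leray's constant} by
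\begin{equation}\label{Lambda}
\Lambda:=\sup\Big\{\frac{t_*}{\|u_0\|_{L^2}^4}\,:\ u\text{ has finite energy and a singular point at time }t_*\Big\},
\end{equation}
with $\sup\emptyset=0$. Leray showed that $\Lambda<\infty$. In fact $\Lambda<1/650$ (Lemma \ref{lem:leray}); see \cite{BZZ} for more on its numerical bounds. Whether $\Lambda=0$ is the regularity problem for \eqref{NS}. The recent blow-up constructions (see \cite{LeiRen} and its references) use an external force and do not decide it.

We write $\om=\curl v$ and
\[
\rho=\rho(x,t):=|x|+\sqrt t .
\]

\begin{theorem}\label{thm:main}
Let $\al>1$, $\kappa>\Lambda$ and $\beta=\max\{\al,2\}$. There are $c,C>0$, depending only on $\al$ and $\kappa$, with the following property. Let $v$ be a local energy solution in $\R^3\times(0,T)$ with $N_{(\al)}(v_0)\le N$ and $\|v_0\|^2_{L^2_\uloc}\le M$, where $N,M>0$, and set
\begin{equation}\label{T1}
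T_1=\frac{c}{1+M^2+N^{\frac2{\al-1}}+N^{\frac4\beta}M^{2-\frac4\beta}} .
\end{equation}
Then $v$ is regular in
\[
\Pi=\big\{(x,t)\in B_{\frac12}\times(0,T)\,:\ \kappa N^2|x|^{2\al}\le t<T_1\big\},
\]
and at every point of $\Pi$ we have $|v(x,t)|\le Ct^{-1/2}$ and
\begin{align}
|v(x,t)|&\le CN^{\frac12}\rho^{\frac\al2}t^{-\frac34}+C(1+N+M)\,t,\label{vel}\\
|\om(x,t)|&\le C(1+N)^{\frac12}\rho^{\frac\al2}t^{-\frac54}.\label{vor}
\end{align}
\end{theorem}

\emph{Comments for Theorem \ref{thm:main}:}
\begin{enumerate}
\item[a)] The first term in \eqref{vel} is of order $t^{-1/2}$ on the surface $t=\kappa N^2|x|^{2\al}$, and of order $t^{(\al-3)/4}$ inside any paraboloid $t\ge c'|x|^2$. So \eqref{vel} joins \eqref{old1} to \eqref{old2}, and it extends \eqref{old2} to all $\al\le7$.
\item[b)] The second term in \eqref{vel} is the velocity induced through the pressure by distant fluid. The same mechanism governs the far field expansions of \cite{BV}. It does not affect the vorticity, which is $O(t^{(\al-5)/4})$ inside a paraboloid for every $\al>1$.
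\item[c)] The value $\kappa=1/650$ is admissible for all $\al$. For fixed $N$ and large $M$, the time $T_1$ is of order $M^{-2}$, where \cite{KMT} has $M^{-6}$.
\end{enumerate}

The second theorem shows that the bounds and the region are sharp. Let $\cC_\al$ be the set of local energy solutions, on any time interval $(0,T)$, with $N_{(\al)}(v_0)\le1$ and $\|v_0\|_{L^2_\uloc}\le1$.

\begin{theorem}\label{thm:sharp}
Let $\al>1$.
\begin{enumerate}
\item[(i)] For each $\kappa>\Lambda$ there are $c,\tau>0$ such that, if $0<t\le\tau$ and $t\ge\kappa|x|^{2\al}$, then
\[
\sup_{v\in\cC_\al}|v(x,t)|\ge c\big(\rho^{\frac\al2}t^{-\frac34}+t\big),\qquad
\sup_{v\in\cC_\al}|\om(x,t)|\ge c\rho^{\frac\al2}t^{-\frac54}.
\]
Moreover, there is $v\in\cC_\al$ with $v_0\in C_c^\infty(\R^3\setminus\{0\})$ and $|v(0,t)|\ge ct$ for $t\le\tau$. In particular \eqref{old2} fails for every $\al>7$.
\item[(ii)] For each $b>0$ there are $\kappa_b>0$, smooth solutions $v_k\in\cC_\al$ and points $x_k\to0$ such that $|v_k(x_k,t_k)|\ge bt_k^{-1/2}$ at $t_k=\kappa_b|x_k|^{2\al}>0$.
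\item[(iii)] If $\al\le3$ and $0<\kappa<\Lambda$, there are $v_k\in\cC_\al$ with singular points $(x_k,t_k)\to(0,0)$ such that $t_k>\kappa|x_k|^{2\al}$.
\end{enumerate}
\end{theorem}

By (i), both \eqref{vel} and \eqref{vor} are attained, up to constants, at each point of the region near the origin. By (ii), the bound $Ct^{-1/2}$ cannot hold uniformly in $\cC_\al$ above any surface $t=o(|x|^{2\al})$. By (iii), for $1<\al\le3$ the infimum of the admissible $\kappa$ in Theorem \ref{thm:main} is exactly $\Lambda$. We do not know whether this remains true for $\al>3$, and we make no claim that $T_1$ is optimal.

As an application, for data locally in $L^q$ we obtain the estimate of the nonlinear part that is familiar for global $L^q$ data, up to the effect of the far field. It may be compared with \cite[Theorem 1.2]{KMT}.

\begin{theorem}\label{thm:Lq}
Let $v$ be a local energy solution in $\R^3\times(0,T)$ with $\|v_0\|^2_{L^2_\uloc}\le M$ and $v_0\in L^q(B_2)$, $3<q\le\infty$. There is $T_2=T_2(q,M,\|v_0\|_{L^q(B_2)})>0$ such that, for $0<t<\min\{T,T_2\}$,
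\[
\|v(t)-e^{t\Delta}v_0\|_{L^\infty(B_1)}\le C(q)\big(\|v_0\|_{L^q(B_2)}^2\,t^{\frac12-\frac3q}+Mt\big).
\]
\end{theorem}

The upper bounds come from Theorem \ref{thm:point}, a criterion at one space-time point. It is a local form of Leray's theorem with the same constant, and it bounds $v-e^{t\Delta}v_0$ and $\om$ by averages of $|v_0|^2$. As in \cite{KMT21,KMT}, we propagate the local energy on concentric balls. We let this energy grow like $r^2$, the growth that appears in the existence theories of \cite{BKT,FL}.

The restriction $\al<4$ in \cite{KMT} comes from the decay $|y|^{-4}$ of the far field pressure kernel. We avoid it by treating velocity and vorticity separately. The velocity is always measured with the weight $|y|^{-4}$. For the vorticity we use the local pressure projection of Wolf \cite{Wolf} (see also \cite{Kwon}) to derive an inequality with no non-local term, which is compatible with every polynomial weight. The constant $\Lambda$ enters through compactness, as in \cite{Lin,RS}.

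\subsection{Outline of the paper and notation}

Section \ref{sec:pre} collects the definitions and the known tools. In Section \ref{sec:main} we prove Theorem \ref{thm:point} and deduce Theorems \ref{thm:main} and \ref{thm:Lq}. Section \ref{sec:ex} contains the examples for Theorem \ref{thm:sharp}.

We write $B_r=B_r(0)$, $Q_r(x,t)=B_r(x)\times(t-r^2,t)$ and $\|f\|_{L^2_\uloc}=\sup_x\|f\|_{L^2(B_1(x))}$. The value of $C$ may differ between occurrences.

\section{Preliminaries}\label{sec:pre}

A distributional solution $(v,p)$ of the equations in a cylinder is a \emph{suitable weak solution} if there $v\in L^\infty_tL^2_x\cap L^2_tH^1_x$, $p\in L^{3/2}$, and
\[
(\partial_t-\Delta)|v|^2+2|\nabla v|^2+\dv\big((|v|^2+2p)v\big)\le0
\]
in the sense of distributions. A point $(x,t)$, possibly at the final time, is \emph{regular} if $v\in L^\infty(Q_r(x,t))$ for some $r>0$, and \emph{singular} otherwise. Near regular points we use the continuous representatives of $v$ and $\om$.

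We use the solution class of \cite{BT19,KMT}. Only finite time intervals are needed.

\begin{definition}\label{def}
Let $v_0\in L^2_\uloc$ be divergence free and $0<T<\infty$. We call $v$ a local energy solution in $\R^3\times(0,T)$ with data $v_0$ if, for some $p$,
\begin{enumerate}
\item $(v,p)$ is a suitable weak solution in $B_r\times(0,T)$ for all $r>0$;
\item $\esssup_{t<T}\|v(t)\|_{L^2_\uloc}^2+\sup_x\int_0^T\!\int_{B_1(x)}|\nabla v|^2<\infty$;
\item $v$ is weakly continuous in $L^2_\loc$ on $[0,T)$, and $v(t)\to v_0$ in $L^2_\loc$ as $t\to0$;
\item for all $x_0$ and $r>0$ there is $c_{x_0,r}\in L^{3/2}(0,T)$ such that in $B_{2r}(x_0)\times(0,T)$
\begin{equation}\label{dec}
\begin{split}
p-c_{x_0,r}(t)={}&-\tfrac13|v|^2+\mathrm{p.v.}\!\int_{B_{3r}(x_0)}K(x-y):v\otimes v\,dy\\
&+\int_{\R^3\setminus B_{3r}(x_0)}\big(K(x-y)-K(x_0-y)\big):v\otimes v\,dy,
\end{split}
\end{equation}
where $K=\nabla^2(4\pi|x|)^{-1}$.
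\end{enumerate}
\end{definition}

This class is invariant under rigid motions and under the scaling of \eqref{NS}. By (1) and (3), for $0\le\phi\in C_c^\infty(\R^3)$ and almost every $t$,
\begin{equation}\label{LEI}
\int|v(t)|^2\phi+2\int_0^t\!\!\int|\nabla v|^2\phi\le\int|v_0|^2\phi+\int_0^t\!\!\int|v|^2\Delta\phi+(|v|^2+2p)\,v\cdot\nabla\phi .
\end{equation}

Part (i) of the next lemma is due to Lemari\'e-Rieusset \cite{LR}; see \cite{BT19} or \cite[Lemma 2.2]{KMT}. Part (ii) is the fact that local energy solutions are mild \cite[Theorem 1.5]{BT22}, combined with the standard bound for the gradient of the Oseen kernel.

\begin{lemma}\label{lem:uloc}
There are absolute constants $c_0,C_0>0$ such that the following holds for every local energy solution with $\|v_0\|^2_{L^2_\uloc}\le M$.
\begin{enumerate}
\item[(i)] If $t\le\min\{T,c_0(1+M^2)^{-1}\}$, then for all $x$,
\[
\esssup_{0<s<t}\int_{B_1(x)}|v(s)|^2+2\int_0^t\!\!\int_{B_1(x)}|\nabla v|^2\le C_0M .
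\]
\item[(ii)] For almost every $(x,t)\in\R^3\times(0,T)$,
\[
|v(x,t)-e^{t\Delta}v_0(x)|\le C_0\int_0^t\!\!\int\frac{|v(y,s)|^2}{(|x-y|+\sqrt{t-s})^4}\,dy\,ds .
\]
\end{enumerate}
\end{lemma}

We need the $\e$-regularity theorem of \cite{CKN} in the following quantitative form; see \cite[Chapter 15]{RRS} or \cite[Lemma 2.3]{KMT}.

\begin{lemma}\label{lem:CKN}
There are absolute constants $\e_*,C>0$ such that, if $(v,p)$ is a suitable weak solution in $Q_r(x,t)$ and
\[
X:=\frac1{r^2}\iint_{Q_r(x,t)}|v|^3+|p|^{\frac32}\le\e_*,
\]
then $|v|\le CX^{1/3}r^{-1}$ in $Q_{r/2}(x,t)$.
\end{lemma}

From now on $Q_r$ stands for $Q_r(0,1)$. The next three lemmas are known in substance, and we include short proofs. The first is due to Lin \cite{Lin} and to Rusin and \v Sver\'ak \cite{RS}.

\begin{lemma}\label{lem:cpt}
Let $(u_k,p_k)$ be suitable weak solutions in $B_R\times(0,1)$ that are bounded in $(L^\infty_tL^2_x\cap L^2_tH^1_x)\times L^{3/2}$. Along a subsequence, $u_k\to u$ in $L^3$ and $p_k\rightharpoonup p$ in $L^{3/2}$, where $(u,p)$ is a suitable weak solution. If $(0,1)$ is a regular point of $u$, then along this subsequence $\limsup_k\|u_k\|_{L^\infty(Q_r)}<\infty$ for some $r>0$.
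\end{lemma}

\begin{proof}
The convergence is \cite[Theorem 2.2]{Lin}. Suppose that $u$ is bounded in $Q_{r_0}$, and let $\mathcal R_i$ be the Riesz transforms. Then $q_k=\mathcal R_i\mathcal R_j(1_{B_{r_0}}u_{k,i}u_{k,j})$ converges in $L^{3/2}(Q_{r_0})$ to a function in $L^\infty_tL^3_x$. The difference $p_k-q_k$ is harmonic in $B_{r_0}$ and bounded in $L^{3/2}(Q_{r_0})$. Hence for $r<r_0/2$,
\[
\limsup_{k\to\infty}\frac1{r^2}\iint_{Q_r}|u_k|^3+|p_k|^{\frac32}\le C\big(r^3+r^{\frac32}+r\big),
\]
with $C$ independent of $r$. Lemma \ref{lem:CKN} applies when $r$ is small.
\end{proof}

\begin{lemma}\label{lem:serrin}
If $u$ is a suitable weak solution in $Q_\delta$ with $|u|\le\delta^{-1}$, and $\om=\curl u$, then $\|\om\|_{L^\infty(Q_{\delta/2})}\le C(\delta)\|\om\|_{L^2(Q_\delta)}$.
\end{lemma}

\begin{proof}
This is Serrin's argument \cite{Serrin}. We have $\partial_t\om-\Delta\om=\curl(u\times\om)$ with $|u\times\om|\le\delta^{-1}|\om|$. The gradient of the heat kernel is locally in $L^\gamma_{x,t}$ for $\gamma<5/4$. So a cut-off and Young's inequality give $\|\om\|_{L^b(Q_{r'})}\le C\|\om\|_{L^a(Q_r)}$ whenever $r'<r\le\delta$ and $0\le\frac1a-\frac1b<\frac15$. Apply this with $(a,b)=(2,3)$, $(3,6)$ and $(6,\infty)$.
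\end{proof}

\begin{lemma}\label{lem:leray}
{\rm(i)} Let $(u,p)$ be a suitable weak solution in $B_r\times(0,T)$ for all $r$. Assume that $\nabla u\in L^2(\R^3\times(0,T))$ and $\|u(s)\|^2_{L^2}\le\eta$ for almost every $s$. If $\Lambda\eta^2<T$, then $u$ has no singular point at time $T$.

{\rm(ii)} $\Lambda\le\frac4{27\pi^4}<\frac1{650}$.
\end{lemma}

\begin{proof}
(i) Since $u\in L^3(\R^3\times(0,T))$, the function $\tilde p=\mathcal R_i\mathcal R_j(u_iu_j)$ is in $L^{3/2}$. The field $\nabla(p-\tilde p)$ is harmonic. By the equation, its average against a test function of time lies in $H^{-3}(\R^3)$. It therefore vanishes, and we may take $p=\tilde p$, which satisfies \eqref{dec}.

Take the weakly continuous representative of $u$ and let the cut-off in the local energy inequality tend to $1$. For almost every $s_0$ we obtain
\begin{equation}\label{SEI}
\|u(s)\|_{L^2}^2+2\int_{s_0}^s\|\nabla u\|^2_{L^2}\le\|u(s_0)\|^2_{L^2}\qquad(s_0<s<T).
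\end{equation}
For such $s_0$, $u$ is strongly right continuous at $s_0$, so $u(\cdot,s_0+\cdot)$ is a local energy solution of finite energy. Choose $s_0<T-\Lambda\eta^2$ and use \eqref{Lambda}.

(ii) The sharp Sobolev inequality $\|f\|_{L^6}\le C_S\|\nabla f\|_{L^2}$ has $C_S^6=\frac{16}{27\pi^4}$. A strong solution satisfies
\[
\frac12\frac d{ds}\|\nabla u\|_{L^2}^2+\|\Delta u\|^2_{L^2}\le\|u\|_{L^3}\|\nabla u\|_{L^6}\|\Delta u\|_{L^2}\le Y^{\frac14}\|\Delta u\|^2_{L^2},
\]
where $Y=C_S^6\|u\|_{L^2}^2\|\nabla u\|^2_{L^2}$. It is therefore global if $Y<1$ initially.

Now let $u$ have finite energy and a singular point at time $t_*$. By \eqref{SEI} and weak-strong uniqueness, $Y\ge1$ for almost every $s<t_*$. By \eqref{LEI}, inequality \eqref{SEI} also holds for $s_0=0$. Thus $G(s)=\|u_0\|^2_{L^2}-2\int_0^s\|\nabla u\|_{L^2}^2$ satisfies $G\ge\|u\|_{L^2}^2$, and $(G^2)'=-4G\|\nabla u\|^2_{L^2}\le-4C_S^{-6}$ almost everywhere in $(0,t_*)$. This gives $t_*\le\frac14C_S^6\|u_0\|^4_{L^2}$.
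\end{proof}

Finally we recall the projection of \cite{Wolf}. Let $B$ be a ball and $f\in H^{-1}(B)$, with the norm dual to $\|\nabla\cdot\|_{L^2(B)}$. The Stokes system $-\Delta U+\nabla q=f$, $\dv U=0$ has a unique solution with $U\in H^1_0(B)$, $q\in L^2(B)$ and $\int_Bq=0$. Write $q=\cQ f$. By the $L^2$ theory of this system \cite[Chapter IV]{Galdi} and scaling,
\begin{equation}\label{Q}
\|\cQ f\|_{L^2(B)}\le C\|f\|_{H^{-1}(B)},\qquad\|\nabla\cQ f\|_{L^2(B)}\le C\|f\|_{L^2(B)},
\end{equation}
with an absolute constant $C$. Also $\cQ f$ is harmonic if $\dv f=0$, and $\cQ\nabla\psi=\psi-\bar\psi$ for $\psi\in L^2(B)$, where $\bar\psi$ is the mean of $\psi$ over $B$.

\section{Main results}\label{sec:main}

Theorems \ref{thm:main} and \ref{thm:Lq} will follow from the next statement. For $\gamma>3$ put
\[
J_\gamma(x,t):=\int_{\R^3}\Big(1+\frac{|x-y|}{\sqrt t}\Big)^{-\gamma}|v_0(y)|^2\,dy .
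\]

\begin{theorem}\label{thm:point}
Let $\kappa>\Lambda$ and $m\ge4$. There are $\e,\delta,C>0$, depending only on $\kappa$ and $m$, with the following property. Let $v$ be a local energy solution in $\R^3\times(0,T)$ with $\|v_0\|^2_{L^2_\uloc}\le M$. Suppose that $(x,t)\in\R^3\times(0,T)$ satisfies $(1+M)\sqrt t\le\e$ and
\begin{equation}\label{crit}
\int_{B_r(x)}|v_0|^2\le\sqrt{\frac t\kappa}+\frac{\e r^2}{\sqrt t}\qquad\text{for all }0<r\le1 .
\end{equation}
Then $|v|\le Ct^{-1/2}$ in $Q_{\delta\sqrt t}(x,t)$, and
\begin{align}
|v(x,t)-e^{t\Delta}v_0(x)|&\le Ct^{-1}J_4(x,t),\label{pt1}\\
|\om(x,t)|^2&\le Ct^{-\frac52}J_m(x,t).\label{pt2}
\end{align}
\end{theorem}

We first normalize. Let $u(y,s)=\sqrt t\,v(x+\sqrt ty,ts)$, $L=t^{-1/2}$ and $\eta=\kappa^{-1/2}$. Until the end of the proof of Theorem \ref{thm:point}, $p$ and $\om$ are the pressure and the vorticity of $u$. Define
\begin{gather*}
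E(z;r)=\esssup_{0<s<1}\Big(\int_{B_r(z)}|u(s)|^2+2\int_0^s\!\!\int_{B_r(z)}|\nabla u|^2\Big),\qquad E(r)=E(0;r),\\
E_0(r)=\int_{B_r}|u_0|^2,\qquad Z(r)=\|u\|_{L^3(B_r\times(0,1))},\qquad I_\gamma=\int\frac{|u_0|^2}{(1+|y|)^\gamma}\,dy .
\end{gather*}
The Gagliardo-Nirenberg inequality gives
\begin{equation}\label{GN}
Z(r)^2\le CE(r)\qquad(r\ge1),
\end{equation}
and likewise for balls with any center. Assume $\e^2\le c_0$. Since $M\le\e L$, Lemma \ref{lem:uloc}(i) and \eqref{crit} show that $u$ is a local energy solution beyond time $1$ with
\begin{equation}\label{H}\tag{H$_\e$}
L\ge\e^{-1},\qquad\sup_zE(z;L)\le C_0\e L^2,\qquad E_0(r)\le\eta+\e r^2\quad(0<r\le L).
\end{equation}

The first lemma measures the velocity modulo gradients. Put
\[
d(f;r)=\inf_{\psi\in H^1(B_r)}\|f-\nabla\psi\|_{L^2(B_r)},\qquad
D(r)=\esssup_{0<s<1}d(u(s);r)^2+\int_0^1\!\!\int_{B_r}|\om|^2 .
\]

\begin{lemma}\label{lem:cac}
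There is an absolute constant $C$ such that for all $r>0$,
\[
D(r)\le CE_0(2r)+C\,\frac{1+Z(2r)}r\,D(2r).
\]
\end{lemma}

\begin{proof}
Let $B=B_{2r}$. Norms without a domain are taken over $B$ at a fixed time. The equation reads
\begin{equation}\label{rot}
\partial_su=f-\nabla P,\qquad f=u\times\om-\curl\om,\qquad P=p+\tfrac12|u|^2 .
\end{equation}
Since $L^{6/5}(B)\subset H^{-1}(B)$, we have $\|f\|_{H^{-1}}\le C(1+\|u\|_{L^3})\|\om\|_{L^2}$, which is integrable in time. Set
\[
h=\cQ u,\qquad w=u-\nabla h,\qquad q=\cQ f .
\]
Then $h$ is harmonic, $\dv w=0$ and $\curl w=\om$. The operator $I-\nabla\cQ$ is bounded on $L^2$ and annihilates gradients. With \eqref{Q} and the mean value property we get
\begin{equation}\label{wq}
\begin{gathered}
\|w\|_{L^2}\le Cd(u;2r),\qquad\|q\|_{L^2}\le C(1+\|u\|_{L^3})\|\om\|_{L^2},\\
\|\nabla h\|_{L^\infty(B_{3r/2})}\le Cr^{-\frac32}\|u\|_{L^2}\le Cr^{-1}\|u\|_{L^3}.
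\end{gathered}
\end{equation}

Integrate \eqref{rot} over $(0,s)$. The gradient of $\int_0^sP$ lies in $H^{-1}(B)$, so $\int_0^sP\in L^2(B)$. Applying $\cQ$ gives
\begin{equation}\label{dh}
h(s)-h(0)=\int_0^s(q-P+\bar P)\,ds' .
\end{equation}
Thus $h\in W^{1,1}(0,1;L^{3/2}(B))$. Being harmonic, $h$ belongs to $W^{1,1}(0,1;C^k(\overline{B_{3r/2}}))$ for every $k$.

Take $\phi\in C_c^\infty(B_{3r/2})$ with $0\le\phi\le1$, $\phi=1$ in $B_r$ and $|\nabla\phi|\le C/r$. Since $\dv u=0$,
\[
\int|\nabla u|^2\phi-\tfrac12|u|^2\Delta\phi=\int\nabla u:\nabla(\phi u)=\int\om\cdot\curl(\phi u).
\]
We rewrite \eqref{LEI} with this identity and test \eqref{rot} with $\phi\nabla h$, which is admissible by the regularity of $h$. This yields the first two of the relations
\begin{align*}
\Big[\frac12\int|u|^2\phi\Big]_0^s&\le\int_0^s\!\!\int-\om\cdot\curl(\phi u)+Pu\cdot\nabla\phi,\\
\Big[\int\phi\,u\cdot\nabla h\Big]_0^s&=\int_0^s\!\!\int\phi\,u\cdot\nabla\partial_sh-\om\cdot\curl(\phi\nabla h)\\
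&\hspace{5em}+\phi\,(u\times\om)\cdot\nabla h+P\nabla h\cdot\nabla\phi,\\
\Big[\frac12\int|\nabla h|^2\phi\Big]_0^s&=\int_0^s\!\!\int\phi\,\nabla h\cdot\nabla\partial_sh .
\end{align*}
Subtract the second from the sum of the other two. By \eqref{dh} and $\dv w=0$,
\[
\int Pw\cdot\nabla\phi-\phi\,w\cdot\nabla\partial_sh=\int(P+\partial_sh)\,w\cdot\nabla\phi=\int q\,w\cdot\nabla\phi .
\]
Also $(u\times\om)\cdot\nabla h=(w\times\om)\cdot\nabla h$ and $\curl(\phi w)=\phi\om+\nabla\phi\times w$. Therefore
\[
\Big[\frac12\int|w|^2\phi\Big]_0^s+\int_0^s\!\!\int|\om|^2\phi
\le\int_0^s\!\!\int q\,w\cdot\nabla\phi-\om\cdot(\nabla\phi\times w)-\phi\,(w\times\om)\cdot\nabla h .
\]
By \eqref{wq} the right side is at most
\[
\frac Cr\int_0^1(1+\|u\|_{L^3})\|\om\|_{L^2}\|w\|_{L^2}\,ds\le C\,\frac{1+Z(2r)}r\,D(2r).
\]
The lemma follows, because $d(u(s);r)\le\|w(s)\|_{L^2(B_r)}$ and $\|w(0)\|^2_{L^2}\le CE_0(2r)$.
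\end{proof}

The second lemma propagates the energy. We write $c_r=c_{0,r}$ for the function in \eqref{dec}, and
\[
g(r)=\eta+\e r^2\max\{1,r/L\}.
\]

\begin{lemma}\label{lem:energy}
Given $\eta>0$ and $m\ge4$, there are $R\ge1$ and $\e_0\in(0,1)$ such that \eqref{H} with $\e\le\e_0$ implies the following.
\begin{enumerate}
\item[(i)] For $R\le r\le L/2$, with an absolute constant $C$,
\begin{gather}
E(r)+\|p-c_r\|_{L^{3/2}(B_{2r}\times(0,1))}\le Cg(r),\label{i1}\\
E(r)\le g(2r)+C\big(r^{-2}+r^{-1}g(r)^{\frac12}\big)g(r).\label{i2}
\end{gather}
\item[(ii)] With $C=C(\eta,m)$,
\begin{gather}
\esssup_{0<s<1}\int\frac{|u(s)|^2}{(1+|y|)^4}\,dy+Z(1)^2+\|p-c_R\|_{L^{3/2}(B_1\times(0,1))}\le CI_4,\label{ii1}\\
\int_0^1\!\!\int_{B_1}|\om|^2\le CI_m .\label{ii2}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
We choose $R$ and $\e_0$ so that
\[
\theta:=\frac{1+\sqrt\eta}R+\sqrt{\e_0}
\]
is small, depending only on $m$. Let $r\ge1$ and
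\begin{equation}\label{F}
F(r):=\esssup_{0<s<1}\int_{|y|>3r}\frac{|u(s)|^2}{|y|^4}\,dy\le C\sum_{j\ge2}\frac{E(2^jr)}{(2^jr)^4}.
\end{equation}
The last term of \eqref{dec} is bounded by $CrF(r)$ in $B_{2r}$. By the Calder\'on-Zygmund estimate, the other two are bounded by $CZ(4r)^2$ in $L^{3/2}(B_{2r}\times(0,1))$. Thus
\begin{equation}\label{p}
\|p-c_r\|_{L^{3/2}(B_{2r}\times(0,1))}\le CZ(4r)^2+Cr^3F(r).
\end{equation}
Use the same splitting in \eqref{LEI}, with a cut-off between $B_r$ and $B_{2r}$, and estimate the far field term by the Cauchy-Schwarz inequality. We obtain
\begin{equation}\label{basic}
E(r)\le E_0(2r)+\frac C{r^2}E(2r)+\frac CrZ(4r)^3+Cr^{\frac32}E(2r)^{\frac12}F(r).
\end{equation}

\medskip\noindent
\underline{\bf Step 1: Descent from the scale $L$.}
We claim that there is an absolute constant $A\ge8$ with
\begin{equation}\label{A}
E(r)\le Ag(r)\qquad\text{for all }r\ge R .
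\end{equation}
For $r\ge L/2$, cover $B_r$ by $C(r/L)^3$ balls of radius $L$ and use \eqref{H}. This gives \eqref{A} in that range and fixes $A$.

Now let $R\le r\le L/2$, and suppose that \eqref{A} holds at all radii $\ge2r$. Since $g(2^jr)\le8^jg(r)$, \eqref{F} and \eqref{GN} give $F(r)\le CAg(r)r^{-4}$ and $Z(4r)^2\le CAg(r)$. Then \eqref{basic} yields
\[
E(r)\le g(2r)+C\big(r^{-2}+r^{-1}(Ag(r))^{\frac12}\big)Ag(r).
\]
Here $g(2r)\le4g(r)$ and $r^{-2}+r^{-1}g(r)^{1/2}\le\theta$. So $E(r)\le Ag(r)$ if $\theta$ is small. Induction over the ranges $2^{-n-1}L\le r<2^{-n}L$ proves \eqref{A}. The last display and \eqref{p} then give part (i).

We also have
\begin{equation}\label{Z}
1+Z(r)\le C\theta r\qquad\text{for all }r\ge R .
\end{equation}
For $r\le L$ this follows from \eqref{GN} and \eqref{A}. For $r>L$, the covering above and \eqref{GN} give $Z(r)^3\le C(r/L)^3(\e L^2)^{3/2}=C\e^{3/2}r^3$.

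\medskip\noindent
\underline{\bf Step 2: The velocity.}
Let $r_j=2^jR$ and $S=\sum_{j\ge0}r_j^{-4}E(r_j)$. This sum is finite, because $E(r)\le A(\eta+\e r^3)$ for $r\ge R$. By \eqref{F}, $F(r_j)\le CS$ for all $j$. By \eqref{GN} and \eqref{Z}, $r^{-1}Z(4r)^3\le C\theta E(4r)$. Hence \eqref{basic} implies
\[
\frac{E(r_j)}{r_j^4}\le\frac{E_0(r_{j+1})}{r_j^4}+C\theta\frac{E(r_{j+2})}{r_{j+2}^4}+Cr_j^{-\frac52}E(r_{j+1})^{\frac12}S .
\]
We sum over $j$, using
\[
\sum_jr_j^{-\frac52}E(r_{j+1})^{\frac12}\le C\sum_j\big(\sqrt\eta\,r_j^{-\frac52}+\sqrt\e\,r_j^{-1}\big)\le C\theta
\]
and the elementary bound
\begin{equation}\label{data}
\sum_jr_j^{-\gamma}E_0(r_{j+1})\le C(\gamma)I_\gamma\qquad(\gamma\ge4).
\end{equation}
The result is $S\le CI_4+C\theta S$, so $S\le CI_4$ for small $\theta$. By \eqref{GN} and \eqref{p}, each term on the left of \eqref{ii1} is at most $C(R)S$. This proves \eqref{ii1}.

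\medskip\noindent
\underline{\bf Step 3: The vorticity.}
The sum $\Sigma=\sum_{j\ge0}r_j^{-m}D(r_j)$ is finite, because $D\le CE$ and $m\ge4$. Lemma \ref{lem:cac} and \eqref{Z} give $D(r_j)\le CE_0(r_{j+1})+C\theta D(r_{j+1})$. With \eqref{data} we find
\[
\Sigma\le C(m)I_m+C2^m\theta\,\Sigma .
\]
If $C2^m\theta\le\frac12$, then $D(R)\le R^m\Sigma\le C(\eta,m)I_m$, which contains \eqref{ii2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point}]
Fix $R$ and $\e_0$ from Lemma \ref{lem:energy}. We first claim that there are $\e\le\min\{\e_0,\sqrt{c_0}\}$ and $\delta\in(0,\frac12]$ such that \eqref{H} implies
\begin{equation}\label{bdd}
\|u\|_{L^\infty(Q_\delta)}\le\delta^{-1}.
\end{equation}
If not, for all large $k$ there is a solution $(u_k,p_k)$ that satisfies (H$_{1/k}$) with some $L_k\ge k$, and has $\|u_k\|_{L^\infty(Q_{1/k})}>k$. Normalize $p_k$ to have mean zero on $B_1$ at almost every time. By \eqref{i1}, Lemma \ref{lem:cpt} applies on every ball. A diagonal subsequence converges to a pair $(u_\infty,p_\infty)$ that is a suitable weak solution in $B_r\times(0,1)$ for all $r$.

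For fixed $r\ge R$, \eqref{i2} and lower semicontinuity show that
\[
\esssup_{0<s<1}\int_{B_r}|u_\infty(s)|^2\quad\text{and}\quad2\int_0^1\!\!\int_{B_r}|\nabla u_\infty|^2
\]
are both at most $\eta+C(r^{-2}+r^{-1}\sqrt\eta)\eta$. Letting $r\to\infty$, we see that $\nabla u_\infty\in L^2$ and $\|u_\infty(s)\|^2_{L^2}\le\eta$ for almost every $s$. Since $\Lambda\eta^2=\Lambda/\kappa<1$, the point $(0,1)$ is regular for $u_\infty$ by Lemma \ref{lem:leray}(i). By Lemma \ref{lem:cpt}, the subsequence is then bounded in a fixed cylinder $Q_r$. This contradiction proves the claim.

Next we show that
\begin{equation}\label{lin}
\|u\|^2_{L^\infty(Q_\delta)}\le CI_4 .
\end{equation}
By \eqref{ii1}, $\iint_{Q_1}|u|^3+|p-c_R|^{3/2}\le C_1I_4^{3/2}$. If $C_1I_4^{3/2}\le\e_*$, then \eqref{lin} follows from Lemma \ref{lem:CKN}. Otherwise $I_4$ is bounded below, and \eqref{lin} follows from \eqref{bdd}.

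Let $(z,\sigma)\in Q_{\delta/2}$. If $0<s<\sigma$ and $(y,s)\notin Q_\delta$, then $|z-y|+\sqrt{\sigma-s}\ge c(\delta)(1+|y|)$. Moreover $\int_0^1\!\int(|y|+\sqrt s)^{-4}dy\,ds<\infty$. So Lemma \ref{lem:uloc}(ii), \eqref{lin} and \eqref{ii1} give
\[
|u(z,\sigma)-e^{\sigma\Delta}u_0(z)|\le C\|u\|^2_{L^\infty(Q_\delta)}+C\int_0^1\!\!\int\frac{|u|^2}{(1+|y|)^4}\,dy\,ds\le CI_4
\]
almost everywhere in $Q_{\delta/2}$. By continuity this also holds at $(0,1)$. Lemma \ref{lem:serrin}, \eqref{bdd} and \eqref{ii2} give $|\om(0,1)|^2\le CI_m$. Since $I_\gamma=t^{-1/2}J_\gamma(x,t)$, the theorem follows by scaling back.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Theorem \ref{thm:point} with $m=\al+7$ and with $\kappa'=(\kappa+\Lambda)/2$ in place of $\kappa$. Fix $(x,t)\in\Pi$ and put $\mu(r)=\int_{B_r(x)}|v_0|^2$. Then
\begin{equation}\label{mu}
\mu(r)\le\min\{N(|x|+r)^\al,M\}\quad(r\le\tfrac12),\qquad\mu(r)\le CMr^3\quad(r\ge\tfrac12).
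\end{equation}
By \eqref{T1}, the quantities
\begin{equation}\label{small}
(1+M)\sqrt t,\qquad Nt^{\frac{\al-1}2},\qquad N^{\frac2\beta}M^{1-\frac2\beta}\sqrt t
\end{equation}
are as small as we wish if $c$ is small. In particular $t\le1$ and $N\rho^\al\le C\sqrt t$.

\medskip\noindent
\underline{\bf Step 1: Verification of \eqref{crit}.}
Choose $\sigma\in(0,1]$ with $(1+\sigma)^{2\al}\le\kappa/\kappa'$. If $r\le\sigma|x|$, then
\[
\mu(r)\le(1+\sigma)^\al N|x|^\al\le(1+\sigma)^\al\sqrt{t/\kappa}\le\sqrt{t/\kappa'} .
\]
If $\frac12\le r\le1$, then $\mu(r)\le4Mr^2\le\e r^2/\sqrt t$.

It remains to treat $\sigma|x|\le r\le\frac12$, where $\mu(r)\le\min\{CNr^\al,M\}$. If $r\le\sqrt t$, then $\mu(r)\le CNt^{\al/2}\le\sqrt{t/\kappa'}$ by \eqref{small}. If $r\ge\sqrt t$, then
\[
\mu(r)\le CNt^{\frac{\al-2}2}r^2\quad(\al\le2),\qquad\mu(r)\le CN^{\frac2\al}M^{1-\frac2\al}r^2\quad(\al\ge2),
\]
and in both cases $\mu(r)\le\e r^2/\sqrt t$ by \eqref{small}.

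So Theorem \ref{thm:point} applies, and $|v(x,t)|\le Ct^{-1/2}$. Applying it at a slightly later time shows that $v$ is bounded in a full neighborhood of $(x,t)$.

\medskip\noindent
\underline{\bf Step 2: The vorticity and the linear term.}
For $\gamma>3$,
\begin{equation}\label{J}
J_\gamma(x,t)=\gamma\,t^{\frac\gamma2}\int_0^\infty\frac{\mu(r)}{(\sqrt t+r)^{\gamma+1}}\,dr .
\end{equation}
Using \eqref{mu}, the inequality $|x|+r\le\rho(1+r/\sqrt t)$ and $M\sqrt t\le1$, we get
\[
J_m(x,t)\le CN\rho^\al+CMt^{\frac m2}\le CN\rho^\al+Ct^{\frac\al2+3}.
\]
Since $\sqrt t\le\rho$, \eqref{vor} follows from \eqref{pt2}. By Jensen's inequality $|e^{t\Delta}v_0|^2\le e^{t\Delta}|v_0|^2\le Ct^{-3/2}J_m$. As $\al>1$, this gives
\begin{equation}\label{heat}
|e^{t\Delta}v_0(x)|\le CN^{\frac12}\rho^{\frac\al2}t^{-\frac34}+Ct .
\end{equation}

\medskip\noindent
\underline{\bf Step 3: The nonlinear term.}
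By \eqref{J}, $t^{-1}J_4=4t\int_0^\infty\mu(r)(\sqrt t+r)^{-5}dr$. The range $r\ge\frac12$ contributes at most $CMt$. The range $r\le\min\{\rho,\frac12\}$ contributes at most
\[
CN\rho^\al t^{-1}\le CN^{\frac12}\rho^{\frac\al2}t^{-\frac34},
\]
because $N\rho^\al\le C\sqrt t$.

In the range $\rho\le r\le\frac12$ we have $\mu(r)\le CNr^\al$. If $\al\ge5$, its contribution is at most $CNt$. If $\al<5$, we also use the bound $\mu(r)\le Cr^2/\sqrt t$ from \eqref{crit} and take the geometric mean of the two bounds. The contribution is then at most
\[
CN^{\frac12}t^{\frac34}\int_\rho^\infty r^{\frac\al2-4}dr\le CN^{\frac12}t^{\frac34}\rho^{\frac\al2-3}\le CN^{\frac12}\rho^{\frac\al2}t^{-\frac34}.
\]
Together with \eqref{pt1} and \eqref{heat}, these estimates prove \eqref{vel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lq}]
Let $x\in B_1$ and $\al=3-\frac6q$. By H\"older's inequality, $N_{(\al)}(v_0(x+\cdot))\le C\|v_0\|^2_{L^q(B_2)}$. Apply Step 1 of the last proof to $v(x+\cdot,\cdot)$ at the point $(0,t)$, with $\kappa=1$. It shows that \eqref{pt1} holds at $(x,t)$ for $t<\min\{T,T_2\}$, where $T_2$ is given by \eqref{T1}. Splitting $J_4$ at $|x-y|=1$ and using H\"older's inequality again, we obtain
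\[
t^{-1}J_4(x,t)\le t\,\|v_0\|^2_{L^q(B_2)}\big\|(\sqrt t+|\cdot|)^{-4}\big\|_{L^{q/(q-2)}}+CMt .
\]
The last norm equals $C(q)\,t^{-\frac12-\frac3q}$.
\end{proof}

\section{Optimality}\label{sec:ex}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) Take a nonzero divergence free $U\in C_c^\infty$. The fields $e^\Delta U$ and $\curl e^\Delta U$ are real analytic and not identically zero. After a translation we may assume that neither vanishes at the origin and that $U$ is supported in $\{y_1>1\}$. For small $a>0$, the solution $u_a$ with data $aU$ is smooth up to time $2$, and $\|u_a(1)-ae^\Delta U\|_{H^3}\le Ca^2$ by the usual contraction argument. Hence $|u_a(0,1)|\ge ca$ and $|\curl u_a(0,1)|\ge ca$.

Let $\kappa|x|^{2\al}\le t\le\tau$, with $\tau$ so small that $\rho\le1$. By a rotation we may assume $x=(|x|,0,0)$. Set
\[
v(y,s)=\frac1{\sqrt t}\,u_a\Big(\frac{y-x}{\sqrt t},\frac st\Big),\qquad a=a_0\,\rho^{\frac\al2}t^{-\frac14}.
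\]
Since $\rho^\al\le C\sqrt t$, we can fix $a_0>0$, independent of $(x,t)$, so that $a$ is small and $a_0\|U\|_{L^2}\le1$. Then $v_0$ vanishes in $B_\rho$ and $\|v_0\|^2_{L^2}=a^2\sqrt t\,\|U\|^2_{L^2}\le\rho^\al$. Thus $v\in\cC_\al$, and
\[
|v(x,t)|\ge c\rho^{\frac\al2}t^{-\frac34},\qquad|\om(x,t)|\ge c\rho^{\frac\al2}t^{-\frac54}.
\]

For the term $t$, let $W=(\partial_2\psi,-\partial_1\psi,0)$ with $0\not\equiv\psi\in C_c^\infty$, and let $p_W=\mathcal R_i\mathcal R_j(W_iW_j)$. As $|y|\to\infty$ along the $y_3$-axis,
\[
p_W(y)=K(y):\int W\otimes W+O(|y|^{-4})=-\frac{\|W\|^2_{L^2}}{4\pi|y|^3}+O(|y|^{-4}).
\]
So $\nabla p_W(z)\ne0$ at some point $z$ outside the support of $W$. For small $a>0$, the data $v_0=aW(z+\cdot)$ vanish near the origin and generate a smooth solution $v\in\cC_\al$. The equation gives $\partial_tv(0,0)=-a^2\nabla p_W(z)\ne0$. As $v(x,0)=0$ for small $x$, we have $|v(x,t)|\ge ct$ for all small $|x|$ and $t$. Decreasing $\tau$ completes the proof of (i).

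\medskip
(ii) Take a divergence free $U\in C_c^\infty$ with $U(0)\ne0$. For $0<\nu\le1$, let $U^\nu$ be the solution with viscosity $\nu$ and data $U$. By \cite{Kato}, it exists and is bounded in $H^4$ on a time interval, both uniformly in $\nu$. Then $\partial_sU^\nu$ is uniformly bounded, so there is $s_1>0$ in the interior of this interval with $|U^\nu(0,s_1)|\ge\frac12|U(0)|$ for all $\nu$. The field $u(y,s)=\nu^{-1}U^\nu(y,s/\nu)$ solves \eqref{NS}. At $s_*=\nu s_1$ it satisfies $\sqrt{s_*}\,|u(0,s_*)|\ge c\nu^{-1/2}$. Fix $\nu$ so that this exceeds $b$, and let $\mathcal E=\|u_0\|^2_{L^2}$.

For small $x\ne0$ put
\[
\lambda=\frac1{\mathcal E}\Big(\frac{|x|}2\Big)^\al,\qquad v(y,s)=\frac1\lambda\,u\Big(\frac{y-x}\lambda,\frac s{\lambda^2}\Big).
\]
Since $\al>1$, we have $\lambda=o(|x|)$, so $v_0$ vanishes in $B_{|x|/2}$. Also $\|v_0\|^2_{L^2}=(|x|/2)^\al$. Hence $v\in\cC_\al$. At the time $t=\lambda^2s_*=4^{-\al}\mathcal E^{-2}s_*|x|^{2\al}$ we have $\sqrt t\,|v(x,t)|\ge b$. Now let $x\to0$.

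\medskip
(iii) By \eqref{Lambda} and a translation, there is a finite energy solution $u$ with a singular point $(0,s_*)$ such that $s_*>\kappa\mathcal E^2$, where $\mathcal E=\|u_0\|^2_{L^2}$. Choose $\gamma\in(0,1)$ with $\gamma^{2\al}s_*>\kappa\mathcal E^2$.

Let $f_R=|u_0|^21_{\{|y|>(1-\gamma)R\}}$, so that $\|f_R\|_{L^1}\to0$ as $R\to\infty$. By the weak type $(1,1)$ bound for the maximal function, there is $z$ with $R<|z|<2R$ and
\[
\int_{B_r(z)}f_R\le C\|f_R\|_{L^1}\Big(\frac rR\Big)^3\qquad\text{for all }r>0 .
\]
For large $R$ this implies
\begin{equation}\label{far}
\int_{B_r(z)}|u_0|^2\le\mathcal E\Big(\frac r{\gamma|z|}\Big)^\al\qquad\text{for all }r>0 .
\end{equation}
Indeed, \eqref{far} is trivial for $r\ge\gamma|z|$. For $r<\gamma|z|$ we have $f_R=|u_0|^2$ in $B_r(z)$, and $(r/R)^3\le8\,(r/(\gamma|z|))^\al$ because $\al\le3$.

Define $\lambda>0$ by $\lambda\mathcal E=(\gamma\lambda|z|)^\al$. Since $\al>1$, we have $\lambda\to0$ as $R\to\infty$. Let $v(y,s)=\lambda^{-1}u(z+y/\lambda,s/\lambda^2)$. By \eqref{far}, $\int_{B_r}|v_0|^2\le r^\al$ for all $r$, and $\|v_0\|^2_{L^2}=\lambda\mathcal E\le1$ for large $R$. Thus $v\in\cC_\al$. It is singular at $(x,t)=(-\lambda z,\lambda^2s_*)$. Since $(\gamma|x|)^\al=\lambda\mathcal E$, this point tends to $(0,0)$ as $R\to\infty$, and
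\[
t=\frac{\gamma^{2\al}s_*}{\mathcal E^2}\,|x|^{2\al}>\kappa|x|^{2\al}.\qedhere
\]
\end{proof}

\end{document}
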